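\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{openproblem}{Open Problem}

\newcommand{\mdsp}{\textsc{Maximum Vertex-Disjoint Shortest Paths}}
\newcommand{\mcc}{\textsc{Multicolored Clique}}
\newcommand{\clique}{\textsc{Clique}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\opt}{OPT}
\newcommand{\defproblem}[3]{\begin{center}\fbox{\begin{minipage}{.93\textwidth}
#1\\[3pt]
\begin{tabular}{@{}lp{.85\textwidth}@{}}
\emph{Input:} & #2\\ \emph{Task:} & #3
\end{tabular}\end{minipage}}\end{center}}
\newcommand{\stage}[1]{\smallskip\noindent\emph{#1}}
\newcommand{\sect}[6]{%
  \draw[red,very thick] (#1)--(#2) (#5)--(#6);
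  \draw[blue,thick] (#3)--(#4);
  \draw (#2)--(#3) (#4)--(#5);
  \fill (#1) circle(1.5pt) (#2) circle(1.5pt) (#3) circle(1.5pt)
        (#4) circle(1.5pt) (#5) circle(1.5pt) (#6) circle(1.5pt);}

\title{Elementary Approximation Lower Bounds for\\ Vertex-Disjoint Shortest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the inapproximability of \mdsp. Here one is given an $n$-vertex graph with $k$ terminal pairs and wants to link the largest possible number of pairs by disjoint shortest paths. Bentert, Fomin, and Golovach [STACS~'25] proved that $f(k)\poly(n)$ time suffices neither for a $k^{o(1)}$-approximation, if FPT~$\neq$~W[1], nor for an $o(k)$-approximation, if the gap-ETH holds. Both bounds apply to unweighted undirected subcubic graphs whose terminals have degree one. Their proof imports the gap from two theorems on the parameterized inapproximability of \clique.

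We give a short proof of the full statement that invokes neither theorem. From a $c$-partite graph with clique number~$\omega$ and an integer~$d$, we build an instance with $k=c^d$ pairs and optimum exactly~$\omega^d$, in time polynomial in $k$ and the size of the graph. The first bound thus follows from the textbook W[1]-hardness of \emph{exact} \mcc, and the second follows from the gap-ETH in one more step. The shortest paths in our instances are found by counting the lines that a walk in a line arrangement must meet.
\end{abstract}

\section{Introduction}
We consider the problem of linking $k$ terminal pairs in a graph by vertex-disjoint paths, each of which has to be a shortest path between its ends. The problem goes back to Eilam-Tzoreff~\cite{ET98}. On undirected graphs, Lochet~\cite{Loc21} showed it to be polynomial-time solvable for each fixed~$k$ and W[1]-hard with respect to~$k$; see also Bentert et al.~\cite{BNRZ23}. Our subject is its optimization version.

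\defproblem{\mdsp}
{A graph $G$ and terminal pairs $(s_1,t_1),\dots,(s_k,t_k)$.}
{Find a largest set $S\subseteq[k]$ together with pairwise vertex-disjoint paths $P_i$, $i\in S$, where $P_i$ is a shortest $s_i$-$t_i$-path in $G$.}

All instances that we output are undirected and unweighted, so the lower bounds extend to the weighted and directed variants.

Chitnis, Thomas, and Wirth~\cite{CTW24} excluded parameterized approximation ratios below two under the gap-ETH. The main theorem of Bentert, Fomin, and Golovach~\cite[Theorem~1]{BFG25} excludes the ratio $o(k)$ under the same hypothesis and the ratio $k^{o(1)}$ under FPT~$\neq$~W[1]. Their proof, the only one we know of, has two layers. The first is an approximation-preserving reduction from \mcc, verified through distance estimates in a triangular grid of crossing gadgets. It refines a reduction from~\cite{BNRZ23}, as does an independent one by Akmal, Vassilevska Williams, and Wein~\cite{AVW24}. The second and much larger layer is the hardness of approximating \clique. Under the gap-ETH, this is due to Chalermsook et al.~\cite{CCK20}. Under FPT~$\neq$~W[1], it builds on Lin's algebraic framework~\cite{Lin21} and uses either list decoding of Hadamard codes~\cite{KK22} or network coding with Sidon sets~\cite{CFLL25}. Recently, Chen, Laekhanukit, and Zheng~\cite{CLZ26} reached the ratio $k^{1-\varepsilon}$ for \clique{} with a new code over finite fields.

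\medskip\noindent\textbf{Our results.}
We prove the main theorem of~\cite{BFG25}, including its degree restrictions, without appealing to any inapproximability result for \clique{} (Theorem~\ref{thm:main}). In particular, no codes or finite fields are needed. Table~\ref{tab:results} compares the two proofs.

The reason is that paths can create the gap on their own. The $d$th lexicographic power of a graph~$H$ has clique number $\omega(H)^d$, but its $|V(H)|^d$ vertices are too many for a parameterized reduction. A path, however, can select $d$ vertices of~$H$ one after another, forgetting each before it selects the next. This lets us simulate the power by a graph whose size is a fixed polynomial in $|V(H)|$ and the number of terminal pairs (Proposition~\ref{prop:reduction}). To keep each path on its intended route, we lay out the graph along straight lines. The distance estimates are then replaced by one observation: a path has to meet every other line, and returning to its own line would cost an extra step (Proposition~\ref{prop:lines}). This observation also gives the $m^{1/2-\varepsilon}$ lower bound of~\cite{BFG25} in a few lines (Theorem~\ref{thm:sqrt}).

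\begin{table}[t]
\centering
\caption{What each proof takes as given.}
\smallskip
\begin{tabular}{c|c|c}
Excluded ratio & Proof in~\cite{BFG25} & This proof\\\hline
$k^{o(1)}$ & $k^{o(1)}$-inapproximability of \clique~\cite{CFLL25,KK22} & W[1]-hardness of the exact problem\\\hline
$o(k)$ & $o(k)$-inapproximability of \clique~\cite{CCK20} & the statement of the gap-ETH
\end{tabular}
\label{tab:results}
\end{table}

Several ingredients are borrowed. Representing vertices by paths that intersect exactly for non-adjacent vertices is the idea of~\cite{AVW24,BFG25,BNRZ23}. Proposition~\ref{prop:lines} is essentially a known fact on arrangement graphs; see Das, Rao, and Sahoo~\cite{DRS21}. Amplifying gaps with graph products is classical~\cite{GJ79}. The closest precedent for our amplification is due to W{\l}odarczyk~\cite{Wlo24}, who indexed terminal pairs by the leaves of a tree and sent them through several layers of a hard instance. With randomly chosen connections between the layers, he excluded constant ratios for disjoint paths in acyclic digraphs. Finally, our step from the gap-ETH to a partite graph is the argument of Chalermsook et al.~\cite{CCK20}, based on~\cite{FGLSS96}, written out with an explicit set system.

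\section{Preliminaries}
We write $[a]=\{1,\dots,a\}$. An instance of \mdsp{} has $n$ vertices, $m$ edges, and optimum $\opt$. A graph is \emph{subcubic} if no degree exceeds three, and $\omega(H)$ is the size of a largest clique in~$H$. An \emph{$\alpha$-approximation} returns a solution with at least $\opt/\alpha$ paths. As usual, the functions $f(k)$ in running times and $\alpha(k)$ in ratios are computable. The following problem is W[1]-hard with respect to~$c$~\cite[Chapter~13]{CFK15}.

\defproblem{\mcc}
{A graph $H$ whose vertices are partitioned into independent sets $V_1,\dots,V_c$.}
{Decide whether $\omega(H)=c$.}

We use the \emph{gap-ETH}~\cite{Din16,MR17} in the form of~\cite[Conjecture~2.5]{CCK20}, through which it also enters the proof in~\cite{BFG25}. It provides constants $\varepsilon,\delta,C>0$ with the following property. For 3-CNF formulas with $N$ variables and $\mu\le CN$ clauses, no $O(2^{\delta N})$-time algorithm distinguishes the satisfiable ones from those in which every assignment falsifies more than $\varepsilon\mu$ clauses.\footnote{According to~\cite{CLZ26}, refutations of the ETH and the gap-ETH have been announced and are being verified. We make no use of them. If they are confirmed, then the second statement of Theorem~\ref{thm:main} becomes vacuous, while the first is unaffected.}

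An \emph{arrangement} is a set of $k\ge2$ non-vertical lines in the plane, no two parallel and no three through a common point. The $k-1$ \emph{crossings} on a line cut it into $k$ open \emph{pieces}, which we order from left to right. A \emph{walk with $q$ steps} is a sequence $(p_0,z_1,p_1,\dots,z_q,p_q)$ of pieces $p_j$ and crossings $z_j$, not necessarily distinct, in which $z_j$ is an endpoint of both $p_{j-1}$ and~$p_j$.

\section{Approximation}
This section contains all proofs. We begin with the observation on lines, continue with the reduction, and then derive the lower bounds.

\begin{proposition}[cf.~\cite{DRS21}]
\label{prop:lines}
Let $L$ be a line in an arrangement of $k$ lines. The only walk with at most $k-1$ steps from the first to the last piece of $L$ is the one that follows $L$ from left to right.
\end{proposition}

\begin{proof}
Two lines pass through $z_j$. Say that step $j$ \emph{hits} the one that does not contain $p_{j-1}$. Every line $L'\ne L$ separates the first piece of $L$ from the last, so some $z_j$ lies on $L'$, and the first such step hits~$L'$. This uses up all $k-1$ steps, and hence no step hits $L$. But a walk that leaves $L$ hits $L$ when it returns. So the walk stays on $L$, where each of its $k-1$ steps has to advance by one piece.
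\end{proof}

In the following reduction, the reader may first take $d=1$, where the particular choice of lines plays no role. This case already replaces the reduction in~\cite{BFG25}.

\begin{proposition}
\label{prop:reduction}
Let $H$ be a non-empty $c$-partite graph with $c\ge2$, let $d\ge1$, and let $k=c^d$. In time polynomial in $k$ and $|V(H)|$, one can compute an instance of \mdsp{} with $k$ terminal pairs and $\opt=\omega(H)^d$. Its graph is subcubic, and its terminals are distinct and have degree one.
\end{proposition}

\begin{proof}
After adding isolated vertices, each of the classes $V_1,\dots,V_c$ has $\nu$ vertices, numbered from $1$ to~$\nu$. There will be one terminal pair for each word $x\in[c]^d$. Two distinct words \emph{split at level~$h$} if $h$ is the first position in which they differ.

\stage{The lines.}
We first choose an arrangement with one line $L_x$ for each word $x$ such that
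\begin{equation}
\label{eq:strips}
\text{if $x$ and $y$ split at level $h$, then $L_x$ and $L_y$ cross at an abscissa in $(h-1,h)$.}
\end{equation}
Let $B=2cd+1$ and start with the graph of $g_x(\xi)=\sum_{j=1}^d B^{d-j}x_j(2\xi-2j+1)$. If $x$ and $y$ split at level~$h$, then the first non-zero term of $g_x-g_y$ is $-B^{d-h}(x_h-y_h)$ at $\xi=h-1$ and $B^{d-h}(x_h-y_h)$ at $\xi=h$. At both points, the later terms have total absolute value at most $2cd\sum_{j>h}B^{d-j}<B^{d-h}$. So the two values of $g_x-g_y$ are non-zero integers of opposite signs, and \eqref{eq:strips} holds even after each line is raised by an amount in $[0,1)$. We raise the lines one at a time by such a multiple of $1/k^2$, avoiding the fewer than $k^2$ crossings of the earlier lines.

\stage{The graph.}
We use \emph{light}, \emph{medium}, and \emph{heavy} edges. For each word $x$, we create the following paths; see Figure~\ref{fig:reduction}.
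\begin{itemize}
\item For each $y\neq x$ and $i\in[\nu]$, there is a \emph{section} $R^i_{xy}$. It consists of a heavy edge, then $\nu$ light edges separated by $\nu-1$ medium edges, and then another heavy edge.
\item For each $h\in[d]$ and $i\in[\nu]$, we concatenate the sections $R^i_{xy}$ of all $y$ that split from $x$ at level~$h$, in the left-to-right order in which $L_x$ crosses the lines $L_y$. The result is \emph{lane $i$ of level~$h$}. It stands for the $i$th vertex of $V_{x_h}$.
\item There are $d+1$ \emph{switches} $S_{x,0},\dots,S_{x,d}$, each a path of light edges on vertices numbered $1,\dots,2\nu$. Lane $i$ of level $h$ starts at vertex $\nu+i$ of $S_{x,h-1}$ and ends at vertex $i$ of $S_{x,h}$. The terminal $s_x$ is the first vertex of $S_{x,0}$, and $t_x$ is the last vertex of $S_{x,d}$.
\end{itemize}
A single rule links different words. If $x$ and $y$ split at level $h$ and the $i$th vertex of $V_{x_h}$ is \emph{not} adjacent to the $j$th vertex of $V_{y_h}$, then we identify the $j$th light edge of $R^i_{xy}$ with the $i$th light edge of $R^j_{yx}$, in either orientation. Each edge is identified with at most one other edge. The graph is therefore subcubic, and the terminals have degree one.

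Let $M$ be the number of edges plus one. Light, medium, and heavy edges get lengths $1$, $M$, and~$M^2$. Thus, a shortest path minimizes first its number of heavy edges and then its number of medium edges. As $M=O(k^2\nu^2)$, we can afford to realize these lengths by subdividing edges in the output. We analyze the graph before this subdivision.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=.8]
  \draw[black!15,line width=7pt,line cap=round,line join=round]
    (0,0)--(0,-1.5)--(8,-1.5)--(8,-2)--(12,-2)--(12,-3.5);
  \foreach \p/\q in {0/0,8/-1,12/-2}{
    \begin{scope}[shift={(\p,\q)}]
      \draw (0,0)--(0,-1.5);
      \foreach \w in {0,-.5,-1,-1.5}{\fill (0,\w) circle(1.5pt);}
    \end{scope}}
  \foreach \p/\q in {0/-1,4/-1,8/-2}{
    \begin{scope}[shift={(\p,\q)}]
      \sect{0,0}{1.2,0}{1.6,0}{2.4,0}{2.8,0}{4,0}
      \sect{0,-.5}{1.2,-.5}{1.6,-.5}{2.4,-.5}{2.8,-.5}{4,-.5}
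      \draw[dotted] (.95,.3) rectangle (3.05,-.8);
    \end{scope}}
  \node[above] at (0,0) {$s_x$};
  \node[below] at (12,-3.5) {$t_x$};
  \node[below] at (0,-1.65) {$S_{x,0}$};
  \node[above] at (8,-.95) {$S_{x,1}$};
  \node[above] at (12,-1.9) {$S_{x,2}$};
  \node at (4,-.2) {level $1$};
  \node at (10,-1.2) {level $2$};
  \begin{scope}[shift={(14.6,-1.1)}]
    \sect{-1.2,0}{-.2,0}{.2,0}{1.05,.15}{1.35,-.15}{2.4,0}
    \sect{-1.2,-1.2}{-.2,-1.2}{.2,-1.2}{1,-1.2}{1.4,-1.2}{2.4,-1.2}
    \sect{0,1.1}{0,.2}{0,-.2}{0,-1}{0,-1.4}{0,-2.3}
    \sect{1.2,1.1}{1.05,.15}{1.35,-.15}{1.2,-1}{1.2,-1.4}{1.2,-2.3}
    \draw[dotted] (-.5,.5) rectangle (1.7,-1.7);
  \end{scope}
\end{tikzpicture}
\caption{The construction for $c=d=\nu=2$. Heavy edges are red, medium edges are blue, and boxes are dotted.
\emph{Left:} The lanes and switches of one word, with a canonical path shaded.
\emph{Right:} One box with its rows and columns. Only row~$1$ and column~$2$ stand for non-adjacent vertices.}
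\label{fig:reduction}
\end{figure}

\stage{The shortest paths.}
Call an $s_x$-$t_x$-path \emph{canonical} if it consists of one lane of $x$ for each level, joined along the switches of $x$. All canonical paths have the same length: if the lanes are $i_1,\dots,i_d$, then the path has $k-1$ sections and
\[
(\nu+i_1-1)+\sum_{h=1}^{d-1}(\nu+i_{h+1}-i_h)+(2\nu-i_d)=(d+2)\nu-1
\]
switch edges. We show that every shortest $s_x$-$t_x$-path $Q$ is canonical. It follows that the shortest paths are exactly the canonical ones.

First, we count heavy edges. For all words $u\ne v$, place the inner vertices of each section $R^i_{uv}$ at the crossing of $L_u$ and $L_v$. Place its first and last vertex on the pieces of $L_u$ just before and just after this crossing, and place $S_{u,h}$ on the piece of $L_u$ at abscissa $h$. By~\eqref{eq:strips}, this is consistent. Each heavy edge joins a crossing to an incident piece, and every other edge has both ends in the same place. Hence, $Q$ traces a walk from the first to the last piece of $L_x$ with two heavy edges per step. A canonical path has $2(k-1)$ heavy edges, so this walk has at most $k-1$ steps. By Proposition~\ref{prop:lines}, it follows $L_x$ from left to right.

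Next, we count medium edges. For $y\ne x$, call the vertices placed at the crossing of $L_x$ and $L_y$ a \emph{box}, the sections $R^i_{xy}$ its \emph{rows}, and the sections $R^j_{yx}$ its \emph{columns}. We have just seen that $Q$ visits each of these $k-1$ boxes once, entering by the first edge of a row and leaving by the last edge of a row. Give the label $j$ to the inner vertices of column $j$ and to the ends of the $j$th light edge of every row. This agrees with the identifications. The path $Q$ enters the box at label $1$ and leaves it at label $\nu$. Inside the box, only the medium edges of rows change the label, and they change it by one. So $Q$ uses at least $(k-1)(\nu-1)$ medium edges of rows in total. A canonical path has exactly this many medium edges, and therefore $Q$ uses no medium edge of a column. Without such an edge, it cannot change rows inside a box. Thus, $Q$ traverses one entire row of each box, in left-to-right order, which means that it is canonical.

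\stage{The optimum.}
A shortest $s_x$-$t_x$-path therefore amounts to selecting an arbitrary vertex of $V_{x_h}$ at each level $h$. The paths of two words can only meet in their common box. Hence,
\begin{equation}
\label{eq:disjoint}
\begin{minipage}{.85\textwidth}
the shortest paths of two words that split at level $h$ are disjoint if and only if the vertices they select at level $h$ are adjacent in $H$.
\end{minipage}
\end{equation}
Let $K$ be a maximum clique and let $A=\{a\in[c] : K\cap V_a\ne\emptyset\}$. Let every word in $A^d$ select a vertex of $K$ at every level. By~\eqref{eq:disjoint}, this gives $\omega(H)^d$ disjoint shortest paths.

Conversely, let $W$ be the set of words whose pairs are linked in some solution. Fix $h\in[d]$ and a prefix $\pi$ of length $h-1$. For each letter $a$ such that some word in $W$ starts with $\pi a$, pick one such word. The picked words pairwise split at level $h$, so by~\eqref{eq:disjoint} their selections at this level form a clique. Every prefix can thus be continued by at most $\omega(H)$ letters, and $|W|\le\omega(H)^d$.
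\end{proof}

We can now prove the main theorem. Its first statement uses a large $d$, and its second uses $d=1$.

\begin{theorem}[{\cite[Theorem~1]{BFG25}}]
\label{thm:main}
Suppose that \mdsp{} has an $\alpha(k)$-approximation running in $f(k)\poly(n)$ time on unweighted undirected subcubic graphs in which all terminals have degree one. If $\alpha(k)=k^{o(1)}$, then FPT~$=$~W[1]. If $\alpha(k)=o(k)$, then the gap-ETH is false.
\end{theorem}

\begin{proof}
Let $\alpha(k)=k^{o(1)}$ and let $H$ be an instance of \mcc{} with $c\ge2$ classes. For fixed~$c$, the number $(c/(c-1))^d$ is a fixed positive power of $c^d$. We can therefore compute, from $c$ alone, an integer $d$ with $\alpha(c^d)<(c/(c-1))^d$. Run the approximation on the instance from Proposition~\ref{prop:reduction}. If $\omega(H)=c$, then it returns at least $c^d/\alpha(c^d)>(c-1)^d$ paths. Otherwise, it returns at most $\opt\le(c-1)^d$ paths. Since $k=c^d$ depends only on $c$, this shows that \mcc{} is fixed-parameter tractable.

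Now let $\alpha(k)=o(k)$ and let $\varepsilon,\delta,C>0$ be arbitrary. Fix a large integer $b$, then $r\ge2$ with $2(1-1/b)^r\le\varepsilon$, and then $k\ge r$ with $k/\alpha(k)\ge r$. Let $\phi$ be a 3-CNF formula with $N$ variables and $\mu\le CN$ clauses. We may assume that $\mu$ exceeds the constant $b^k$. Distribute the clauses over bins indexed by $[b]^k$, with at most $2\mu/b^k$ clauses per bin. For $i\in[k]$, let $\phi_i$ consist of the clauses in the bins whose $i$th coordinate is~$1$. Each $\phi_i$ has at most $6\mu/b$ variables, and any $r$ of these formulas together omit at most $2(1-1/b)^r\mu\le\varepsilon\mu$ clauses.

Let $H$ be the $k$-partite graph whose $i$th class consists of the assignments to the variables of $\phi_i$. Two assignments from different classes are adjacent if both satisfy their formulas and they agree on common variables. Run the approximation on the instance from Proposition~\ref{prop:reduction} with $d=1$. If $\phi$ is satisfiable, then $\omega(H)=k$ and we obtain at least $r$ paths. If we obtain at least $r$ paths, then $H$ has a clique of size~$r$, whose members extend to a common assignment falsifying at most $\varepsilon\mu$ clauses. So we distinguish the two cases of the gap-ETH. As $|V(H)|\le k2^{6CN/b}$, this takes $2^{O(N/b)}\poly(N)$ time, where the constant in the exponent does not depend on $b$, $r$, or $k$. For large enough $b$, this is $O(2^{\delta N})$.
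\end{proof}

As observed in~\cite{BFG25}, the degree restrictions carry the result over to edge-disjoint paths. In our instances, a vertex shared by the paths of two terminal pairs is an inner vertex of both. Each path uses two of its at most three edges, so the paths share an edge.

\begin{corollary}[\cite{BFG25}]
Theorem~\ref{thm:main} remains true if the paths only have to be edge-disjoint.
\end{corollary}

We close the section with the unparameterized bound, which needs neither levels nor edge lengths. Like~\cite{BFG25}, we use that for every $\varepsilon>0$ it is NP-hard to approximate \clique{} on $N$-vertex graphs within a factor of $N^{1-\varepsilon}$~\cite{Has99,Zuc07}.

\begin{theorem}[{\cite[Theorem~2]{BFG25}}]
\label{thm:sqrt}
For every $\varepsilon>0$, it is NP-hard to approximate \mdsp{} within a factor of $m^{1/2-\varepsilon}$.
\end{theorem}

\begin{proof}
Let $H$ be a graph with vertex set $[N]$, $N\ge2$, and let $L_v$ be the graph of $\xi\mapsto v\xi-v^2$. Since $L_u$ and $L_v$ cross at abscissa $u+v$, these lines form an arrangement. For each $v$, create a path $P_v$ consisting of $s_v$, one vertex for each crossing on $L_v$ from left to right, and $t_v$. Whenever $u$ and $v$ are distinct and non-adjacent, identify the two vertices for the crossing of $L_u$ and $L_v$. The edges correspond to the pieces, so $m=N^2$, and Proposition~\ref{prop:lines} shows that $P_v$ is the unique shortest $s_v$-$t_v$-path. The solutions are thus exactly the families $\{P_v : v\in K\}$ for cliques $K$ of $H$, and an $m^{1/2-\varepsilon}$-approximation yields an $N^{1-2\varepsilon}$-approximation for \clique.
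\end{proof}

\section{Conclusion}
We have reproved the approximation lower bounds of~\cite{BFG25} for \mdsp. The parameterized bounds need only a line arrangement and the identity $\opt=\omega(H)^d$. The constructions in~\cite{BFG25} retain two advantages that are not part of the theorem statements: their instances for Theorem~\ref{thm:main} are polynomially smaller than ours for $d=1$, and those for Theorem~\ref{thm:sqrt} have maximum degree three rather than four.

Stronger results on \clique{} still give stronger bounds. Chen, Laekhanukit, and Zheng~\cite[Theorem~1.1]{CLZ26} show that, for each fixed $0<\varepsilon<1$, it is W[1]-hard to distinguish $\omega(H)=c$ from $\omega(H)<c^{\varepsilon}$ in $c$-partite graphs. Together with the reduction in~\cite{BFG25}, or with Proposition~\ref{prop:reduction} for $d=1$, this excludes the ratio $k^{1-\varepsilon}$ under FPT~$\neq$~W[1]. Since a gap turned out to be easier to create for paths than for cliques, the last step might be easier for paths as well.

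\begin{openproblem}
Does FPT~$\neq$~W[1] suffice to exclude every $o(k)$-approximation for \mdsp{} in $f(k)\poly(n)$ time?
\end{openproblem}

\end{document}
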